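\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{center}
{\Large A Spatial Stochastic Epidemic Model at Every Interaction Range:\\[0.2cm] Law of Large Numbers and Central Limit Theorem}\\[0.4cm]
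Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the SIR model of Bowong, Emakoua and Pardoux, in which $N$ individuals diffuse on a torus and each infective chooses its contacts within a distance $\eps$. We prove the functional central limit theorem in any dimension $d$, for any initial law and without any continuity of the contact kernel. It holds in $H^{-s}$ for all $s>d/2$, which is optimal. We then let $\eps$ tend to zero at an arbitrary speed. If the individuals move and $N\eps^d\to\lambda\in[0,\infty]$, the limit is an explicit local reaction--diffusion system, and the fluctuations around the mean converge to the solution of the linearized system driven by Gaussian noise. Gaussian limits also hold, for every $\lambda$, for a motionless population whose positions have a density. The mean differs from the solution of the nonlocal equation by $O(1/(N\eps^d))$, and this order is attained. Finally, linear statistics satisfy a normal approximation of order $N^{-1/2}$, with a constant that does not depend on the range, the mobility or the initial law.
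\end{abstract}
\noindent\textit{\textbf{Keywords}}: Spatial epidemic model; Law of large numbers; Central limit theorem; Local interaction; Boltzmann--Gibbs principle.

\section{Introduction}
In a homogeneously mixing population, the SIR equations describe a stochastic epidemic up to Gaussian fluctuations of order $N^{-1/2}$, see \cite{AB,BP}. Bowong, Emakoua and Pardoux \cite{BEP} extended this to individuals who diffuse on the two-dimensional torus and infect their neighbours. Their central limit theorem requires a contact kernel of class $C^3$, an initial density bounded from above and from below, and a range of contacts that does not depend on $N$. It holds in $H^{-s}$ for $2<s<3$. For a motionless population they require $C^2$ and obtain $1<s<2$. In this paper we remove the three requirements and reach the optimal Sobolev index.

Let us describe the model. Let $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, with distance $|x-y|$, and let $\X=\T^d\times\{S,I,R\}$. Individual $i$ has a state $E^i_t\in\{S,I,R\}$ and a position $X^i_t=X^i_0+\sqrt{2\gamma}B^i_t$, where $\gamma\ge0$ and the $B^i$ are independent Brownian motions. The pairs $(X^i_0,E^i_0)$ are i.i.d.\ with an arbitrary law $\nu$, and are independent of the $B^i$. For a range $0<\eps\le1$ let $K(x,y)=\kappa(|x-y|/\eps)$. We make one standing assumption.

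\medskip\noindent\textbf{Assumption (H):} $\kappa$ is Borel, and $b\one_{[0,a]}\le\kappa\le\one_{[0,1]}$ for some $a,b\in(0,1]$.\medskip

\noindent Up to a constant factor, which plays no role, this covers the kernels of \cite{BEP}. It also covers the indicator of a ball. At a given time put
\[
\Sigma(y)=\sum_{l=1}^NK(X^l,y),\qquad \Sigma_j=\Sigma(X^j),\qquad P_{ji}=K(X^i,X^j)/\Sigma_j .
\]
With $\alpha\ge0$ and $\beta>0$, the states change as follows.
\begin{itemize}
\item A susceptible $i$ becomes infectious at rate $\beta\sum_jP_{ji}\one_{\{E^j=I\}}$.
\item An infectious individual is removed at rate $\alpha$.
\end{itemize}
We study the empirical measure, its mean and its fluctuations,
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(X^i_t,E^i_t)},\qquad m^N_t=\E\mu^N_t,\qquad Y^N_t=\sqrt N(\mu^N_t-m^N_t).
\]
Only $\eps$ may vary with $N$, and we distinguish four regimes:
\begin{itemize}
\item[(R1)] $\eps$ is fixed;
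\item[(R2)] $\eps\to0$ and $N\eps^d\to\lambda=\infty$;
\item[(R3)] $N\eps^d\to\lambda\in[0,\infty)$ and $\gamma>0$;
\item[(R4)] $N\eps^d\to\lambda\in[0,\infty)$ and $\gamma=0$.
\end{itemize}
When $\gamma=0$ and $\eps\to0$, and only then, we assume that $X^1_0$ has a density. Any sequence of ranges tending to zero has a subsequence in one of (R2)--(R4).

Our main result (Theorems \ref{clt} and \ref{static}) is that \emph{in each of the four regimes, and for every $s>d/2$, $Y^N$ converges in law in $D(\R_+,(H^{-s})^3)$ to a continuous Gaussian process}. In (R1)--(R3) this process solves the linearization of the limit equation, driven by Gaussian noise. In (R1) the limit equation is the nonlocal system of \cite{BEP}, whose solution we call $\mu^\eps$. In (R2) and (R3) it is
\begin{equation}\label{local}
\begin{gathered}
\partial_tf_S=\gamma\Delta f_S-\beta G_\lambda(f),\qquad \partial_tf_I=\gamma\Delta f_I+\beta G_\lambda(f)-\alpha f_I,\qquad\partial_tf_R=\gamma\Delta f_R+\alpha f_I,\\
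G_\lambda(f)=\theta(\lambda\bar f)\,f_Sf_I/\bar f,\qquad \bar f=f_S+f_I+f_R,
\end{gathered}
\end{equation}
where $\theta$ is given by \eqref{theta} and $\theta(\infty)=1$. We also prove that $m^N-\mu^\eps$ is at most of order $1/(N\eps^d)$, and that this order is attained (Theorem \ref{lln}). Hence one may centre at $\mu^\eps$, as in \cite{BEP}, when $N\eps^{2d}\to\infty$, and this threshold is sharp. Theorem \ref{stein} gives a rate of normal approximation which is valid in all regimes.

Since \cite{BEP}, Emakoua \cite{Em} has proved a central limit theorem on $\R^d$ for a fixed kernel without the denominator $\Sigma_j$, in weighted spaces of index $s>1+\lceil d/2\rceil$. He lets the motion depend on the state, which we do not. Kanga and Pardoux \cite{KP} prove a law of large numbers with varying infectivity, under bounds on the kernel like (H) and two-sided bounds on the density. Laws of large numbers with local limits are obtained for other epidemic models in \cite{FGPR,NPY}. For particles which interact through their motion, fluctuation theorems are known when the range shrinks slowly enough, see \cite{Oe,Hu}. Regime (R3) is closest to the reaction--diffusion particle systems of \cite{DFL,Di,BDP,Ko}. Regime (R4) is close to the setting of \cite{BYY}, where asymptotic normality is proved for SIR statistics on random geometric structures. In that regime we adapt the local convergence argument of \cite{PY}.

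Several of our tools are classical. The covering bound of Lemma \ref{cover} comes from kernel regression \cite{DW}, the graphical method goes back to Harris \cite{Ha}, and the proof of Theorem \ref{stein} is a variant of Chatterjee's method \cite{Ch}. Discrete derivatives with respect to one particle were applied to mean-field fluctuations by Duerinckx \cite{Du}. Our starting point is that deleting one individual affects a number of others whose moments are bounded, whatever the range and the trajectories. The Efron--Stein inequality then reduces the linearization of the incidence, known as the Boltzmann--Gibbs principle \cite{BR}, to a law of large numbers around one individual. That law is needed without any rate, so the speed at which $\eps$ decreases does not matter.

Section 2 contains deterministic estimates and the inequalities that we quote. Section 3 gives the graphical construction. Sections 4 and 5 treat the law of large numbers and the central limit theorem, and Section 6 treats (R4). Two technical lemmas are proved in the Appendix.

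\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item[--] A measure $m$ on $\X$ is a triple $(m^S,m^I,m^R)$ with sum $\bar m$. We write $(m,\varphi)=\int\varphi\,dm$ and $\|m\|=\sup_{\|\varphi\|_\infty\le1}|(m,\varphi)|$. We put $\eta_t=N\mu^N_t$, and $\pi_t$ is the law of $X^1_t$.
\item[--] For a function $\varphi=(\varphi_S,\varphi_I,\varphi_R)$ on $\X$, $[\varphi]=\varphi_I-\varphi_S$ and $|\varphi|_*=\max_e|\varphi_e|$. The indicator of the state $e$ is $\one_e$, and $\mathcal T$ is the space of triples of trigonometric polynomials.
\item[--] $(e_n)_{n\in\mathbb Z^d}$ is the real orthonormal Fourier basis. The norm of $\HH^{-s}=(H^{-s}(\T^d))^3$ is given by $\|Y\|_{-s}^2=\sum_{n,e}(1+|n|^2)^{-s}(Y,e_n\one_e)^2$.
\item[--] $S_i$ and $I_i$ are the indicators of $\{E^i=S\}$ and $\{E^i=I\}$. A fixed time is often omitted. $X$ is the family of all trajectories, and $0/0=0$.
\item[--] $T$ is an arbitrary time horizon. Positive constants $C,c$ depend only on $d,a,b,\alpha,\beta,T$ and the order of a moment. In arguments about limits they may also depend on the other fixed data.
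\end{itemize}

\section{Preliminaries}
For a finite measure $\pi$ on $\T^d$ let $K\pi(y)=\int K(x,y)\pi(dx)$.

\begin{lem}\label{cover}
There is $\rho=\rho(d,a,b)\ge1$ such that, for every finite measure $\pi$ and every $\eps$, we have $K\pi>0$ $\pi$-a.e.\ and
\[
\sup_x\int_{|x-y|\le\eps}\frac{\pi(dy)}{K\pi(y)}\le\rho,\qquad\int\frac{\pi(dy)}{K\pi(y)}\le\rho\,\eps^{-d}.
\]
In particular $\sum_jP_{ji}\le\rho$ and $\sum_j1/\Sigma_j\le\rho\eps^{-d}$.
\end{lem}
\begin{proof}
Divide $\T^d$ into cubes of side $1/\lceil\sqrt d/(a\eps)\rceil$. On a cube $Q$ we have $K\pi\ge b\pi(Q)$, so $Q$ contributes at most $1/b$ to either integral. There are at most $C\eps^{-d}$ cubes, and at most $C$ of them meet a given ball of radius $\eps$.
\end{proof}

For a finite measure $m$ on $\X$ and a bounded Borel function $\psi$ on $\T^d$ define
\begin{gather*}
q_m\psi=\frac{K(\psi m^S)}{K\bar m},\qquad \Lambda_m\psi=K\Big(\frac{\psi\, m^I}{K\bar m}\Big),\qquad \Phi(m,\psi)=(m^I,q_m\psi)=(m^S,\psi\Lambda_m1),\\
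h_m\psi=\one_I\,q_m\psi+\one_S\,\psi\Lambda_m1-\Lambda_mq_m\psi .
\end{gather*}
Thus $N\Phi(\mu^N,\psi)=\Phi(\eta,\psi)=\sum_{i,j}\psi(X^i)P_{ji}S_iI_j$ is the incidence tested against $\psi$, up to the factor $\beta$.

\begin{lem}\label{lip}
$\|h_m\psi\|_\infty\le3\rho\|\psi\|_\infty$ and $|\Phi(m,\psi)-\Phi(m',\psi)|\le3\rho\|\psi\|_\infty\|m-m'\|$.
\end{lem}
\begin{proof}
The first bound follows from $|q_m\psi|\le\|\psi\|_\infty$ and $|\Lambda_m\psi|\le\rho\|\psi\|_\infty$. Let $m_u=(1-u)m+um'$. The map $u\mapsto\Phi(m_u,\psi)$ is continuous on $[0,1]$ by dominated convergence. On $(0,1)$ we may differentiate under the integral, because $|m'-m|\le m_u/\min(u,1-u)$. The derivative is $(m'-m,h_{m_u}\psi)$.
\end{proof}

We turn to the local incidence. Let $\Sigma^v$ be the sum of $\kappa(|z|)$ over a Poisson process of intensity $v$ in $\R^d$, and set
\begin{equation}\label{theta}
\theta(v)=\E\frac{\Sigma^v}{\kappa(0)+\Sigma^v}=1-\kappa(0)\int_0^\infty\exp\Big(-u\kappa(0)-v\int_{\R^d}(1-e^{-u\kappa(|z|)})dz\Big)du .
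\end{equation}
This is the probability that an infective with Poisson neighbours chooses somebody other than itself. The function $\theta$ is smooth, increasing and concave on $\R_+$, and $\theta(0)=0$. Hence $0\le v\theta'(v)\le\theta(v)\le1$, and the partial derivatives $\partial_eG_\lambda$ of the function in \eqref{local} are bounded by $1$. We put $\partial_eG_\infty(0)=0$. For $m=f\,dx$ let $\Phi_\lambda(m,\psi)=\int\psi\,G_\lambda(f)dx$.

Let $A\varphi=\gamma\Delta\varphi+\alpha\one_I(\varphi_R-\varphi_I)$, and let $\Upsilon_t$ be the Markov semigroup on $\X$ generated by $A$. The limit equations are understood in the mild form
\begin{equation}\label{mild}
(\mu_t,\varphi)=(\nu,\Upsilon_t\varphi)+\beta\int_0^t\Phi_*(\mu_r,[\Upsilon_{t-r}\varphi])dr,\qquad\varphi\text{ bounded and Borel}.
\end{equation}
The choice $\Phi_*=\Phi$ defines $\mu^\eps$. The choice $\Phi_*=\Phi_\lambda$, available when $\pi_t$ has a density for $t>0$, gives \eqref{local}.

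\begin{prp}\label{pde}
In both cases \eqref{mild} has a unique solution among measurable families of probability measures with $\bar\mu_t=\pi_t$. Suppose that another such family $m_t$ satisfies \eqref{mild} with $\Phi_*(m_r,\psi)$ replaced by a quantity which differs from it by at most $\epsilon(r)\|\psi\|_\infty$. Then $\|m_t-\mu_t\|\le C\int_0^t\epsilon(r)dr$ for $t\le T$.
\end{prp}
\begin{proof}
Both functionals are Lipschitz in total variation, so Gronwall's lemma gives the estimate and uniqueness. Both have the form $(m^S,\psi g_m)$ with $0\le g_m\le\rho$. Therefore $(\Psi(m),\varphi)=(m,\varphi)+\rho^{-1}\Phi_*(m,[\varphi])$ defines a probability measure with the same spatial marginal as $m$. Equation \eqref{mild} is equivalent to
\[
\mu_t=e^{-\beta\rho t}\nu\Upsilon_t+\beta\rho\int_0^te^{-\beta\rho(t-r)}\Psi(\mu_r)\Upsilon_{t-r}\,dr .
\]
The Picard iterates started from $\nu\Upsilon_t$ stay in the required class and converge.
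\end{proof}

We shall use three known inequalities. Here $d_W$ is the Wasserstein distance of order one.
\begin{prp}\label{known}
\begin{enumerate}
\item[(i)] (Efron--Stein, see \cite[Chapter 3]{BLM}.) If $F,F^{(k)}$ are square integrable functions of independent variables $\omega_1,\dots,\omega_N$, and $F^{(k)}$ does not depend on $\omega_k$, then $\Var F\le\sum_k\E(F-F^{(k)})^2$.
\item[(ii)] (Dual form of Doob's inequality, \cite{BDG}.) For a filtration $(\mathcal G_k)$, any variables $Z_k\ge0$ and $1\le p<\infty$, $\|\sum_k\E[Z_k|\mathcal G_k]\|_p\le C_p\|\sum_kZ_k\|_p$.
\item[(iii)] (Stein, see \cite[Chapter 2]{CGS}.) $d_W(W,\mathcal N(0,1))\le\sup|\E[g'(W)-Wg(W)]|$, where $g$ runs over the bounded functions such that $|g'|\le1$ and $g'$ is $2$-Lipschitz.
\end{enumerate}
\end{prp}

\section{Graphical Construction and Variance Bounds}
In this section we couple the epidemics in all subpopulations, and we estimate the effect of deleting one individual.

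Let $\omega_i$ consist of the trajectory $X^i$, the state $E^i_0$, and the following independent objects: a Poisson removal clock of rate $\alpha$, a Poisson contact clock of rate $\beta$, and standard exponential variables $(\zeta^i_{j,n})_{j\le N,n\ge1}$. The $\omega_i$ are independent. At the $n$-th ring $t$ of the contact clock of $j$, rank the individuals $i$ with $K(X^i_t,X^j_t)>0$ by increasing value of $\zeta^i_{j,n}/K(X^i_t,X^j_t)$. This is sampling without replacement with weights $K(X^i_t,X^j_t)$.

The epidemic in a subpopulation $J$ is defined as follows. An infective is removed when its removal clock rings. When its contact clock rings, it contacts the best ranked member of $J$, who becomes infectious if susceptible. This process depends only on $(\omega_i)_{i\in J}$, and for $J=\{1,\dots,N\}$ it is our model. The law of the whole construction is invariant under relabelling. A superscript $(k)$ or $(k,l)$ refers to the population with these individuals deleted.

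The \emph{meeting} attached to a ring of the contact clock of $j$ is the set formed by $j$ and the three best ranked individuals (all of them, if there are fewer). Write $k\to l$ if $k=l$, or if there are $k=i_0,\dots,i_n=l$ and $t_1<\dots<t_n\le T$ such that $i_{r-1}$ and $i_r$ belong to a meeting at time $t_r$, for each $r$. Put
\[
\CC^+_k=\{l:k\to l\},\qquad\CC^-_l=\{k:k\to l\},\qquad p_{kl}=\PP(k\to l\,|\,X).
\]

\begin{lem}\label{cluster}
(i) Suppose that $J$ omits at most one individual and that $k\in J$. The members of $J\setminus\CC_k^+$ have the same states on $[0,T]$ in the epidemics in $J$ and in $J\setminus\{k\}$.

(ii) For every $p\ge1$, $\E[|\CC^\pm_k|^p\,|\,X]\le C$. If the horizon $T$ is replaced by $t\le T$, then $\sum_{l\ne k}(p_{kl}+p_{lk})\le Ct$.
\end{lem}
\begin{proof}
(i) We show by induction over the meetings that the two epidemics agree outside the set reached so far from $k$. In both epidemics the contacted individual belongs to the meeting, since at most two individuals are absent. If the meeting avoids the reached set, then the contact and its outcome are the same in both. Otherwise all its members join the reached set.

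(ii) Given $X$, the meetings form a Poisson process. Consider a ring of $j$, and an individual $i$ within distance $\eps$ of $j$. If $\Sigma_j\ge4$, each of the first three draws selects $i$ with probability at most $1/(\Sigma_j-2)\le2/\Sigma_j$. Thus $i$ is among the first three with probability at most $6/\Sigma_j$, a bound which is trivial if $\Sigma_j<4$. By Lemma \ref{cover}, each individual takes part in meetings at rate at most $\beta'=\beta(1+6\rho)$. Explore $\CC^+_k$ forwards in time, or $\CC^-_k$ backwards. When its size is $n$, it grows at rate at most $\beta'n$, and by at most $3$. It is therefore dominated by a pure birth process which has all moments, and whose mean at time $t$ is $e^{3\beta't}$.
\end{proof}

\begin{lem}\label{transfer}
(i) For every $p\ge1$, $\E\big(\sum_{i\in\CC^+_k}|\CC^-_i|\big)^p\le C$.

(ii) If $0\le Z_l\le C$ and $|D_k|\le C|\CC^+_k|^2\sum_{l\in\CC_k^+}Z_l$, then $\frac1N\sum_k\E D_k^2\le C\big(\frac1N\sum_l\E Z_l\big)^{1/4}$.
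\end{lem}
\begin{proof}
Part (i) follows from exchangeability and
\[
\sum_k\Big(\sum_{i\in\CC^+_k}|\CC^-_i|\Big)^p\le\sum_{k\to i}|\CC^+_k|^p|\CC^-_i|^p\le\sum_k\big(|\CC^+_k|^{2p+1}+|\CC^-_k|^{2p+1}\big).
\]
For (ii), two applications of the Cauchy--Schwarz inequality give
\[
\sum_k\E D_k^2\le C\,\E\sum_{k\to l}|\CC^+_k|^5Z_l\le C\Big(\E\sum_k|\CC^+_k|^{11}\Big)^{1/2}\Big(\E\sum_l|\CC^-_l|^2\Big)^{1/4}\Big(\E\sum_lZ_l^4\Big)^{1/4}.\qedhere
\]
\end{proof}

We shall also use Schur's test: a nonnegative matrix whose row and column sums are at most $c$ has norm at most $c$ on $\ell^2$.

\begin{prp}\label{variance}
Let $t\le T$, and define $p_{kl}$ with horizon $t$. For $g,\tilde g:\{S,I,R\}\to[-1,1]$,
\begin{equation}\label{cov}
|\Cov(g(E^i_t),\tilde g(E^j_t)\,|\,X)|\le C\sum_kp_{ki}p_{kj}.
\end{equation}
For bounded Borel $\varphi$ and $\psi$,
\begin{equation}\label{var}
\E(Y^N_t,\varphi)^2\le C(\pi_t,|\varphi|_*^2),\qquad\Var\Phi(\eta_t,\psi)\le CN\|\psi\|_\infty^2 .
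\end{equation}
\end{prp}
\begin{proof}
Given $X$, the vector $E_r$ of all states is a finite Markov chain. Its initial coordinates are independent, and each coordinate jumps at rate at most $\alpha+\beta\rho$. Let $V_r(\mathbf e)$ and $\tilde V_r(\mathbf e)$ be the expectations of $g(E^i_t)$ and $\tilde g(E^j_t)$ when the chain starts from $\mathbf e$ at time $r$. By the induction used for Lemma \ref{cluster}(i), changing the $k$-th coordinate of $\mathbf e$ changes $V_r$ by at most $2p_{ki}$ and $\tilde V_r$ by at most $2p_{kj}$. Revealing the initial states one by one, we see that the covariance of $V_0(E_0)$ and $\tilde V_0(E_0)$ is at most $4\sum_kp_{ki}p_{kj}$ in absolute value. The bracket of the martingales $V_r(E_r)$ and $\tilde V_r(E_r)$ is bounded by $(\alpha+\beta\rho)t$ times the same quantity. This proves \eqref{cov}.

Let $F=(\eta_t,\varphi)$ and $w_k=\sum_lp_{kl}|\varphi|_*(X^l_t)$. By \eqref{cov}, $\Var(F|X)\le C\sum_kw_k^2$. The variable $\E[F^{(k)}|X]$ does not depend on $X^k$, and it differs from $\E[F|X]$ by at most $2w_k$. So $\Var\E[F|X]\le4\E\sum_kw_k^2$ by Efron--Stein. Schur's test gives $\E\sum_kw_k^2\le CN(\pi_t,|\varphi|_*^2)$, which proves the first bound in \eqref{var}. The second follows from Efron--Stein, Lemma \ref{lip} and $\|\eta_t-\eta^{(k)}_t\|\le2|\CC^+_k|$.
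\end{proof}

\section{Law of Large Numbers}
In view of \eqref{var}, it remains to study the mean $m^N$. We first compare it with $\mu^\eps$, which settles (R1) and (R2). For (R3) we then describe the neighbourhood of one individual. From now on, $\Phi_*=\Phi$ and $\mu=\mu^\eps$ in (R1), while $\Phi_*=\Phi_\lambda$ and $\mu_t=f(t,x)dx$ solves \eqref{local} in (R2) and (R3).

\subsection{Evolution equations and statement}
For $\varphi\in\mathcal T$ let $\Gamma\varphi=2\gamma|\nabla\varphi|^2+\alpha\one_I(\varphi_R-\varphi_I)^2$. It\^o's formula gives
\begin{align}
(\mu^N_t,\varphi)&=(\mu^N_0,\varphi)+\int_0^t\big\{(\mu^N_r,A\varphi)+\beta\Phi(\mu^N_r,[\varphi])\big\}dr+N^{-1/2}M^N_t(\varphi),\label{ito}\\
\langle M^N(\varphi)\rangle_t&=\int_0^t\big\{(\mu^N_r,\Gamma\varphi)+\beta\Phi(\mu^N_r,[\varphi]^2)\big\}dr,\label{bracket}
\end{align}
where $M^N(\varphi)$ is a martingale with jumps of size $O(N^{-1/2})$. Taking expectations and varying the constant, we find that $m^N$ satisfies \eqref{mild} with $\E\Phi(\mu^N_r,\cdot)$ in place of $\Phi_*(\mu_r,\cdot)$. This is an identity between measures, so it extends from $\mathcal T$ to bounded Borel functions.

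\begin{thm}\label{lln}
(i) For all $N,\eps,\gamma,\nu$ and $t\le T$, $\|m^N_t-\mu^\eps_t\|\le Ct/(N\eps^d)$.

(ii) Let $\nu=dx\otimes\frac12(\delta_S+\delta_I)$. There is $t_0>0$ such that $\|m^N_t-\mu_t^\eps\|\ge(m^N_t-\mu^\eps_t,\one_S)\ge ct/(N\eps^d)$ whenever $t\le t_0$, $\gamma\ge0$ and $N\eps^d\ge1$.

(iii) In (R1)--(R3), $\sup_{t\le T}\|m^N_t-\mu_t\|\to0$. For $t>0$ and bounded Borel $\varphi,\psi$, we have $(\mu^N_t,\varphi)\to(\mu_t,\varphi)$ and $\Phi(\mu^N_t,\psi)\to\Phi_*(\mu_t,\psi)$ in $L^2$.
\end{thm}

\subsection{The mean incidence}
Fix $t\le T$ and $\psi$ with $\|\psi\|_\infty\le1$. Put $m=m^N_t$, $q=q_m\psi$, $u_l=\E[S_l|X]$, $v_l=\E[I_l|X]$ and $n(y)=NK\pi_t(y)$.

\begin{lem}\label{bias}
Let $\delta\ge t$ be a constant such that a.s.\ $|\psi(X^l)u_l-q(y)|\le\delta$ for all $l$ and $y$. Then
\[
\big|\E\Phi(\mu^N_t,\psi)-\Phi(m,\psi)+\E[\psi(X^1)P_{11}u_1v_1]\big|\le C\delta/(N\eps^d).
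\]
\end{lem}
\begin{proof}
We use clusters with horizon $t$. Let $W(y)=\sum_lK(X^l,y)(\psi(X^l)u_l-q(y))$, so that $\E W(y)=0$. We have $\Phi(m,\psi)=\E[v_1q(X^1)]$ and $\Cov(S_j,I_j|X)=-u_jv_j$. Hence the expression to be estimated equals
\[
\frac1N\,\E\sum_{i\ne j}\psi(X^i)P_{ji}\Cov(S_i,I_j|X)+\E\Big[v_1\frac{W(X^1)}{\Sigma(X^1)}\Big].
\]
By \eqref{cov} and Lemma \ref{cluster}(ii), $\sum_{i:i\ne j}|\Cov(S_i,I_j|X)|\le Ct$. Since $P_{ji}\le1/\Sigma_j$, Lemma \ref{cover} bounds the first term by $Ct/(N\eps^d)$.

For the second term define $W^{(k)}$ like $W$, with the same $q$, in the population without $k$. It does not depend on $X^k$, and
\begin{equation}\label{Wk}
|W(y)-W^{(k)}(y)|\le\delta K(X^k,y)+\sum_{l\ne k}p_{kl}K(X^l,y)\le C\delta .
\end{equation}
Efron--Stein and Schur's test give $\E W(y)^2\le C\delta^2n(y)$. Let $\E'$ be the conditional expectation given the trajectory of individual $1$, and evaluate $W,\Sigma,n$ at $y=X^1_t$. Suppose first that $n\ge1$. The function $W^{(1)}$ is independent of that trajectory, so \eqref{Wk} gives the first two of the bounds
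\[
|\E'W|\le C\delta,\qquad\E'W^2\le C\delta^2n,\qquad\E'(\Sigma-n)^2\le Cn .
\]
The third holds because the positions are independent. Now reveal $X^2,\dots,X^N$ one by one. The martingale increments of $W$ are bounded by $C\delta$, by \eqref{Wk}. The $k$-th increment of $v_1$ has $L^1$ norm at most $2\E'p_{k1}$, and these norms add up to at most $C$. So the conditional covariance of $v_1$ and $W$ is $O(\delta)$, and $|\E'[v_1W]|\le C\delta$. With $V=1-\Sigma/n$ we have
\[
\frac W\Sigma=\frac Wn+V\frac Wn+V^2\frac W\Sigma,\qquad\Big|\frac W\Sigma\Big|\le\delta .
\]
It follows that $|\E'[v_1W/\Sigma]|\le C\delta/n$. This bound is trivial when $n<1$. Finally $(\pi_t,1/n)\le\rho/(N\eps^d)$ by Lemma \ref{cover}.
\end{proof}

\subsection{Local equilibrium in regime (R3)}
Let $\mathbb B\subset\R^d$ be the closed ball of radius $2$, and assume $\eps<1/4$. Let $\xi^N_t$ be the point process on $\mathbb B\times\{S,I,R\}$ formed by the points $((X^l_t-X^1_t)/\eps,E^l_t)$ with $l\ne1$ and $|X^l_t-X^1_t|\le2\eps$. For $v\in\R_+^3$ let $\Pi_v$ be the Poisson law on the same space with constant intensities $v_S,v_I,v_R$. Let $f^N(t,\cdot)$ be the density of $m^N_t$, and let $(\FF_t)$ be the filtration generated by the positions and states.

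\begin{lem}\label{loceq}
In (R3), for every $t>0$ there is $C_t$ such that, for $0<\delta<t$,
\[
\limsup_N\E\big\|\mathrm{Law}(\xi^N_t\,|\,\FF_{t-\delta},X^1_t)-\Pi_{\lambda f^N(t,X^1_t)}\big\|\le C_t\delta .
\]
\end{lem}
\begin{proof}
Let $g_t$ be the heat kernel of $\gamma\Delta$ on $\T^d$. Define $\hat\xi$ like $\xi^N_t$, with the positions at time $t$ and the states at time $t-\delta$. Given $X$, a state changes during $[t-\delta,t]$ with probability at most $C\delta$. Hence $\PP(\hat\xi\ne\xi^N_t)\le C\delta N\eps^d\|g_t\|_\infty$.

Given $\FF_{t-\delta}$ and $X^1_t$, the individuals contribute independently to $\hat\xi$, each with probability at most $C\eps^d\|g_\delta\|_\infty$. Replacing each Bernoulli number of points by a Poisson number with the same mean costs at most $CN\eps^{2d}\|g_\delta\|_\infty^2\to0$ in total variation. We obtain a Poisson process whose three intensities at $z$ are
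\[
N\eps^d\,(g_\delta*\mu^N_{t-\delta})(X^1_t+\eps z)+O(\eps^d\|g_\delta\|_\infty).
\]
The functions $g_\delta*\mu^N_{t-\delta}$ are bounded and Lipschitz, uniformly in $N$. By \eqref{var}, the intensities therefore differ from $\lambda(g_\delta*m^N_{t-\delta})(X^1_t)$ by a quantity whose supremum in $z$ tends to $0$ in $L^1$. Next, $g_\delta*m^N_{t-\delta}$ is the density of $(X^1_t,E^1_{t-\delta})$, so it is within $C\delta$ of $f^N(t,\cdot)$ in $L^1(dx)$. The density of $X^1_t$ is at most $\|g_t\|_\infty$. The lemma follows, because the distance between two Poisson laws is at most twice the $L^1$ distance between their intensities.
\end{proof}

If individual $1$ is susceptible, then $\sum_jP_{j1}I_j=c_0(\xi^N_t)$, where
\[
c_0(\xi)=\sum_{(z,I)\in\xi}\frac{\kappa(|z|)}{\kappa(|z|)+\sum_{(z',e)\in\xi}\kappa(|z'-z|)}\le\rho .
\]
Let $\bar v=v_S+v_I+v_R$. The Mecke formula \cite[Chapter 4]{LP}, applied to $c_0$ and then to \eqref{theta}, gives
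\begin{equation}\label{mecke}
\Pi_v(c_0)=v_I\int_{\R^d}\E\frac{\kappa(|z|)}{\kappa(|z|)+\kappa(0)+\Sigma^{\bar v}}\,dz=\theta(\bar v)\frac{v_I}{\bar v}.
\end{equation}

\subsection{\textit{Proof of Theorem \ref{lln}}}
(i) Apply Lemma \ref{bias} with $\delta=2+T$. Since $\E P_{11}\le\rho/(N\eps^d)$, Proposition \ref{pde} gives the result.

(ii) By translation invariance, the components of $m^N_t$ are multiples of Lebesgue measure. For $\psi=1$, all of $u_l,v_l,q$ are thus within $Ct$ of $1/2$, and we may take $\delta=Ct$. Moreover $\E P_{11}\ge b/\E\Sigma_1\ge c/(N\eps^d)$. By Lemmas \ref{bias} and \ref{lip} and part (i), for a.e.\ $t$,
\[
\frac d{dt}(m^N_t-\mu^\eps_t,\one_S)=\beta\big\{\Phi(\mu^\eps_t,1)-\E\Phi(\mu^N_t,1)\big\}\ge\frac{c-Ct}{N\eps^d}.
\]
It remains to integrate.

(iii) In (R1) the convergence of $m^N$ is part (i). In (R2), Lemma \ref{approx} gives $\Lambda_{\mu_t}1\to f_I/\bar f$ in $L^1(\pi_t)$. So $\Phi(\mu_t,\psi)\to\Phi_\infty(\mu_t,\psi)$ for $t>0$, uniformly in $\|\psi\|_\infty\le1$. Proposition \ref{pde} and dominated convergence yield $\sup_{t\le T}\|\mu_t-\mu^\eps_t\|\to0$, and we use part (i) again.

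In (R3) we have $\E\Phi(\mu^N_t,\psi)=\E[\one_{\{E^1_t=S\}}\psi(X^1_t)c_0(\xi^N_t)]$. Replace $E^1_t$ by $E^1_{t-\delta}$, apply Lemma \ref{loceq} and \eqref{mecke}, and restore $E^1_t$. Each replacement costs $O(\delta)$. Letting $N\to\infty$ and then $\delta\to0$, we get
\[
\sup_{\|\psi\|_\infty\le1}|\E\Phi(\mu^N_t,\psi)-\Phi_\lambda(m^N_t,\psi)|\to0,\qquad t>0 .
\]
Proposition \ref{pde} gives the convergence of $m^N$. In all three regimes these estimates, with Lemmas \ref{bias} and \ref{lip}, also show that $\E\Phi(\mu^N_t,\psi)\to\Phi_*(\mu_t,\psi)$. The statements in $L^2$ follow from \eqref{var}.\qed

\section{Central Limit Theorem}
After stating the main theorem, we prove a normal approximation and tightness, both for arbitrary ranges. We then linearize the incidence and identify the limit.

\subsection{The limit equation and statement}
Define the linearized incidence by
\[
\ell_t\psi=h_{\mu_t}\psi\quad\text{in (R1)},\qquad \ell_t\psi(x,e)=\psi(x)\,\partial_eG_\lambda(f(t,x))\quad\text{in (R2) and (R3)}.
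\]
Let $Y_0$ be the centred Gaussian field with $\E(Y_0,\varphi)^2=(\nu,\varphi^2)-(\nu,\varphi)^2$. Let $M(\varphi)$, $\varphi\in\mathcal T$, be continuous, centred, jointly Gaussian martingales started from $0$, linear in $\varphi$ and independent of $Y_0$, with
\begin{equation}\label{limbr}
\langle M(\varphi)\rangle_t=\int_0^t\big\{(\mu_r,\Gamma\varphi)+\beta\Phi_*(\mu_r,[\varphi]^2)\big\}dr .
\end{equation}
We look for a continuous $\HH^{-s}$-valued process $Y$ such that, for every $T$, some finite $C_T$, all $t\le T$ and all $\varphi\in\mathcal T$,
\begin{gather}
\E(Y_t,\varphi)^2\le C_T(\pi_t,|\varphi|_*^2),\label{class}\\
(Y_t,\varphi)=(Y_0,\varphi)+\int_0^t\big(Y_r,A\varphi+\beta\ell_r[\varphi]\big)dr+M_t(\varphi).\label{spde}
\end{gather}
The function $\ell_r[\varphi]$ is bounded but need not be continuous. By \eqref{class}, the map $\varphi\mapsto(Y_r,\varphi)\in L^2(\Omega)$ extends continuously to $L^2(\pi_r)^3$. We use this extension in \eqref{spde}, where the integral is a Bochner integral in $L^2(\Omega)$. In (R1), the equations for $Y^S$ and $Y^I$ are those of \cite{BEP}.

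\begin{thm}\label{clt}
Assume (H) and one of (R1)--(R3), and let $s>d/2$. Then $Y^N$ converges in law in $D(\R_+,\HH^{-s})$ to a continuous centred Gaussian process $Y$, which is the unique solution in law of \eqref{class}--\eqref{spde}. If $N\eps^{2d}\to\infty$, in particular in (R1), then $\sqrt N(\mu^N-\mu^\eps)$ has the same limit.
\end{thm}

\begin{rmq}
Neither threshold can be improved. Suppose that $\pi_t$ has a density. The sum $\bar Y_t$ of the three components of $Y_t$ is the limiting fluctuation field of an i.i.d.\ sample from $\pi_t$. By the Riemann--Lebesgue lemma, $\E(\bar Y_t,e_n)^2\to1$ as $|n|\to\infty$. So $\E\|Y_t\|^2_{-d/2}=\infty$, and since $Y_t$ is Gaussian, $Y_t\notin\HH^{-d/2}$ a.s. Next, suppose that $N\eps^d\ge1$ and that $N\eps^{2d}$ stays bounded. For the initial law of Theorem \ref{lln}(ii), $\sqrt N(\mu^N_{t_0}-\mu^\eps_{t_0},\one_S)$ has bounded variance and a mean bounded away from zero. It therefore has no centred limit.
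\end{rmq}

\subsection{Normal approximation}
\begin{thm}\label{stein}
Let $\phi$ be a measurable function of a path $(X_t,E_t)_{t\le T}$, with $|\phi|\le1$. Put $F=\sum_i\phi(X^i,E^i)$ and $\sigma^2=\Var(F)/N$. For all $N,\eps,\gamma,\nu$ we have $\sigma\le C$ and
\[
d_W\Big(\frac{F-\E F}{\sqrt N},\mathcal N(0,\sigma^2)\Big)\le\min\Big\{2\sigma,\frac C{\sigma^2\sqrt N}\Big\}.
\]
\end{thm}
When $\sigma$ is bounded below and $F$ is integer valued, the order $N^{-1/2}$ is optimal, because the normalized variable lives on a lattice of that mesh.

\begin{proof}
Let $D_k=F-F^{(k)}$. Let $D_k^{(l)}=F^{(l)}-F^{(k,l)}$ for $l\ne k$, and $D^{(k)}_k=0$. Applying Lemma \ref{cluster}(i) to each term of $F$ gives
\[
|D_k|,\ |D_k^{(l)}|\le2|\CC^+_k|,\qquad|D_k-D_k^{(l)}|\le4a_{kl},\qquad\text{where } a_{kl}=|\CC^+_k\cap\CC^+_l| .
\]
So $\sigma\le C$ by Efron--Stein. The bound $2\sigma$ is trivial, and we may assume $\sigma>0$. Write $\E_k=\E[\,\cdot\,|\omega_1,\dots,\omega_k]$ and
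\[
U_k=(\E_k-\E_{k-1})F=(\E_k-\E_{k-1})D_k,\qquad\Theta=\sum_kU_kD_k .
\]
The variable $U_k$ is orthogonal to all functions which do not depend on $\omega_k$. Hence $\E\Theta=N\sigma^2$. For $W=(F-\E F)/(\sigma\sqrt N)$ the same fact gives
\[
\E[Wg(W)]=\frac1{\sigma\sqrt N}\sum_k\E\Big[U_k\Big(g(W)-g\Big(W-\frac{D_k}{\sigma\sqrt N}\Big)\Big)\Big].
\]
By Taylor's formula and Proposition \ref{known}(iii),
\[
d_W(W,\mathcal N(0,1))\le\frac{\sqrt{\Var\Theta}}{N\sigma^2}+\frac C{\sigma^3\sqrt N}.
\]
It suffices to prove $\Var\Theta\le CN$. The variable $\Theta^{(l)}=\sum_kD^{(l)}_k(\E_k-\E_{k-1})D^{(l)}_k$ does not depend on $\omega_l$, and
\[
|\Theta-\Theta^{(l)}|\le C\sum_kA_{kl}w_k,\qquad A_{kl}=a_{kl}+\E_ka_{kl}+\E_{k-1}a_{kl},\quad w_k=|U_k|+|\CC^+_k| .
\]
The matrix $(a_{kl})$ is symmetric, and its row sums have bounded moments by Lemma \ref{transfer}(i). The same is then true of $r_k=\sum_lA_{kl}$ by Jensen's inequality, and of $r'_l=\sum_kA_{kl}$ by Proposition \ref{known}(ii). By Efron--Stein and Cauchy--Schwarz,
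\[
\Var\Theta\le C\,\E\sum_{k,l}A_{kl}\,r_l'w_k^2\le C\,\E\Big[\sum_l(r'_l)^3+\sum_kr_kw_k^4\Big]\le CN.\qedhere
\]
\end{proof}

\subsection{Tightness of $(Y^N)_{N\ge1}$}
The restriction $s>2$ in \cite{BEP} comes from the martingale term, which is one derivative rougher than $Y$. We estimate only its convolution with the heat semigroup, one Fourier mode at a time.

\begin{prp}\label{tight}
For any sequence of ranges and any $s>d/2$, $(Y^N)$ is tight in $D(\R_+,\HH^{-s})$, and its limit points are continuous centred Gaussian processes.
\end{prp}
\begin{proof}
Let $\varphi=e_n\one_e$ and $y_t=(Y^N_t,\varphi)$, and define $\vartheta\le C|n|^2$ by $\gamma\Delta e_n=-\vartheta e_n$. Subtracting from \eqref{ito} its expectation, we get
\[
dy_t=-\vartheta y_t\,dt+z_t\,dt+dM^{\rm c}_t+dM^{\rm j}_t ,
\]
where $M^{\rm c}$ and $M^{\rm j}$ are the continuous and jump parts of $M^N(\varphi)$. By \eqref{var} and \eqref{bracket}, uniformly in $n$ and $N$,
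\[
\E y_0^2+\E z_t^2\le C,\qquad d\langle M^{\rm j}\rangle_t\le C\,dt,\qquad d\langle M^{\rm c}\rangle_t\le4\vartheta\,dt .
\]
Solve this linear equation. Integration by parts bounds $|\int_0^te^{-\vartheta(t-r)}dM^{\rm j}_r|$ by $2\sup_{r\le T}|M^{\rm j}_r|$, and Lemma \ref{conv} applies to $M^{\rm c}$. Therefore $\E\sup_{t\le T}y_t^2\le C\log(2+|n|)$, and
\[
\sup_N\E\sup_{t\le T}\sum_{|n|>L}\sum_e\frac{(Y^N_t,e_n\one_e)^2}{(1+|n|^2)^s}\le C\sum_{|n|>L}\frac{\log(2+|n|)}{(1+|n|^2)^s}\longrightarrow0\quad\text{as }L\to\infty .
\]
So it suffices to show that each coordinate $y$ is tight, with continuous limit points. This holds because its drift is bounded in $L^2(\Omega\times[0,T])$, while its martingale part has a uniformly Lipschitz bracket and vanishing jumps (see \cite[Chapter VI]{JS}). Finally, Theorem \ref{stein} applies, after scaling, to every finite sum $\sum_j(Y^N_{t_j},\varphi_j)$. Its bound is at most $CN^{-1/6}$ whatever $\sigma$ is, so the limit points are centred Gaussian.
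\end{proof}

\subsection{Linearization of the incidence}
\begin{prp}\label{bg}
In (R1)--(R3), for $t\le T$ and continuous $\psi$ with $\|\psi\|_\infty\le1$,
\[
\Var\int_0^t\big\{\Phi(\eta_r,\psi)-(\eta_r,\ell_r\psi)\big\}dr=o(N).
\]
\end{prp}

\begin{proof}[Proof in (R1) and (R2)]
By \eqref{var} and dominated convergence, it is enough to show that the integrand has variance $o(N)$ at each time $r>0$. We fix $r$ and write $\eta,m,\pi,\ell$ for $\eta_r,m^N_r,\pi_r,\ell_r$. Put $\chi=(N\eps^d)^{-1/2}$, which tends to $0$. We may assume $\chi\le1$.

\emph{Step 1: deleting one individual.} Let $\eta^\circ=\eta^{(k)}+\delta_{(X^k,R)}$, with state indicators $S^\circ_i,I^\circ_i$. It has the same positions as $\eta$, and the same states outside $\CC^+_k$. Write $q_j=q_\eta\psi(X^j)$, and define $q^\circ_j$ and $q_j^{(k)}$ likewise. For $j\ne k$ we have $q^\circ_j=(1-P_{jk})q_j^{(k)}$. Therefore
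\begin{align*}
\Phi(\eta,\psi)-\Phi(\eta^\circ,\psi)&=(\eta-\eta^\circ,h_\eta\psi)-\sum_{i,j}\psi(X^i)P_{ji}(S_i-S^\circ_i)(I_j-I^\circ_j),\\
\Phi(\eta^\circ,\psi)-\Phi(\eta^{(k)},\psi)&=-\sum_{j\ne k}P_{jk}I^\circ_jq_j^{(k)} .
\end{align*}
Compare the last sum with $h_\eta\psi(X^k,R)=-\sum_jP_{jk}I_jq_j$, using $|q_j^{(k)}-q_j|\le(1+|\CC^+_k|)/\Sigma_j$. Since $P_{ji}\le1/\Sigma_j$, we obtain
\[
\big|\Phi(\eta,\psi)-\Phi(\eta^{(k)},\psi)-(\eta-\eta^{(k)},h_\eta\psi)\big|\le C|\CC^+_k|\sum_{l\in\CC^+_k}\sigma_l,\qquad\sigma_l=\frac1{\Sigma_l}+\sum_j\frac{P_{jl}}{\Sigma_j}.
\]
Here $\sigma_l\le(1+\rho)/b$ and $\frac1N\sum_l\sigma_l\le2\rho\chi^2$. Apply Efron--Stein and Lemma \ref{transfer}(ii) with $Z_l=\sigma_l+|h_\eta\psi-\ell\psi|_*(X^l)$. It remains to prove that $\E|h_\eta\psi-\ell\psi|_*(X^1)\to0$.

\emph{Step 2: from $h_\eta$ to $h_m$.} Let $n=NK\pi$ and $g=1/(1+n)$, so that $(\pi,g)\le\rho\chi^2$. We claim that for deterministic Borel $w$,
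\begin{equation}\label{tag}
|w(x,e,y)|\le2K(x,y)(g(x)+g(y))\quad\Longrightarrow\quad\E\big|(\eta-Nm,w(\cdot,X^1))\big|\le C\chi .
\end{equation}
Let $X'$ have law $\pi$ and be independent of everything else. With $X'$ in place of $X^1$, the second moment is at most $C(\pi,ng^2)\le C\chi^2$, by \eqref{var}. The pairs $(\eta^{(1)},X^1)$ and $(\eta^{(1)},X')$ have the same law. For $y=X^1$ or $y=X'$, replacing $\eta$ by $\eta^{(1)}$ costs at most $C\E\sum_lp_{1l}(g(X^l)+g(y))$. By exchangeability and Lemma \ref{cluster}(ii), this is at most $C(\pi,g)$. This proves \eqref{tag}.

The choice $w=K(x,y)g(y)$ and the identity $1-g\Sigma=g+g(n-\Sigma)$ give the first of the bounds
\[
\E|1-g\Sigma|(X^1)\le C\chi,\qquad\E|q_\eta\psi-q_m\psi|(X^1)\le C\chi .
\]
For the second, take $w=K(x,y)g(y)(\one_S\psi(x)-q_m\psi(y))$, for which $(\eta-Nm,w)=g\Sigma\,(q_\eta\psi-q_m\psi)$, and use the first. Next, for deterministic $\phi$ with $|\phi|\le1$,
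\[
\Lambda_\eta\phi-\Lambda_m\phi=\Lambda_\eta((1-g\Sigma)\phi)+K\big(g\phi\,(\eta^I-Nm^I)\big)-\Lambda_m(g\phi).
\]
The operators $\Lambda_\eta$ and $\Lambda_m$ are contractions of $L^1(\bar\eta)$ and $L^1(\pi)$ respectively, and \eqref{tag} applies to the middle term. By exchangeability, $\E|\Lambda_\eta\phi-\Lambda_m\phi|(X^1)\le C\chi$. In the same way $\E|\Lambda_\eta(q_\eta\psi-q_m\psi)|(X^1)\le C\chi$. Taking $\phi=1$ and $\phi=q_m\psi$, we conclude that $\E|h_\eta\psi-h_m\psi|_*(X^1)\le C\chi$.

\emph{Step 3: from $h_m$ to $\ell$.} By Theorem \ref{lln}, $\varpi^N_e=dm^e/d\pi$ converges in $L^1(\pi)$ to $\varpi_e=d\mu^e_r/d\pi$. With the operators of Lemma \ref{approx}, we have $q_m\psi=Q(\psi\varpi^N_S)$ and $\Lambda_m\phi=Q^*(\phi\varpi^N_I)$. By Lemma \ref{cover}, $Q$ and $Q^*$ have norm at most $\rho$ on $L^1(\pi)$ and on $L^\infty(\pi)$. In (R1) they do not depend on $N$, so $h_m\psi\to h_{\mu_r}\psi$ in $L^1(\pi)^3$. In (R2) they converge to the identity by Lemma \ref{approx}, so $h_m\psi$ converges to $\psi(\one_I\varpi_S+\one_S\varpi_I-\varpi_S\varpi_I)=\ell\psi$.
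\end{proof}

In (R3) the neighbourhood of an individual remains random, and the integration in time is needed.

\begin{proof}[Proof in (R3)]
\emph{Step 1: adding one individual.} For a configuration $\eta'$, the difference $\Phi(\eta'+\delta_{(x,e)},\psi)-\Phi(\eta',\psi)$ is linear in $\psi$ and bounded by $3\rho\|\psi\|_\infty$. It depends only on the restrictions of $\eta'$ and $\psi$ to the ball of radius $2\eps$ around $x$. For $\psi=1$, it is a function $c_e(\xi)$ of the rescaled configuration $\xi$ in that ball, and this function does not depend on $\eps<1/4$. We claim that
\begin{equation}\label{russo}
\Pi_{\lambda f}(c_e)=\partial_eG_\lambda(f),\qquad f\in\R_+^3 .
\end{equation}
Consider range $1$ on a torus of side $5$, and a Poisson configuration $\eta'$ with intensities $v$. By the Mecke formula and \eqref{mecke}, $\E\Phi(\eta',1)=5^dG_1(v)$. The derivative of a Poisson expectation with respect to the intensity is the integral of the expected effect of one added point \cite[Chapter 19]{LP}. Here this follows by differentiating the Poisson series, since $\Phi(\eta',1)$ is at most the number of points. Hence $\partial_eG_1(v)=\Pi_v(c_e)$. As $\partial_eG_\lambda(f)=(\partial_eG_1)(\lambda f)$, we get \eqref{russo}.

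\emph{Step 2: averaging along a trajectory.} Let $\eta^{-l}_r=\eta_r-\delta_{(X^l_r,E^l_r)}$, and put
\[
\RR_{l,e}(r)=\Phi(\eta^{-l}_r+\delta_{(X^l_r,e)},\psi)-\Phi(\eta^{-l}_r,\psi)-\ell_r\psi(X^l_r,e),\qquad Z_l=\max_e\sup_{u\le t}\Big|\int_0^u\RR_{l,e}(r)dr\Big| .
\]
The process $\RR=\RR_{1,e}$ is bounded and adapted. As $\psi$ is uniformly continuous,
\[
\RR(r)=\psi(X^1_r)\big\{c_e(\xi^N_r)-\Pi_{\lambda f(r,X^1_r)}(c_e)\big\}+o(1),
\]
with a uniform error. By Theorem \ref{lln}(iii), and because $X^1_r$ has a bounded density, Lemma \ref{loceq} remains true with $f$ in place of $f^N$. For $r'<r$ and $0<\delta<r-r'$, conditioning on $\FF_{r-\delta}$ and $X^1_r$ thus gives $\limsup_N|\E[\RR(r')\RR(r)]|\le C_r\delta$. Hence $\E[\RR(r')\RR(r)]\to0$, and $\int_0^u\RR(r)dr\to0$ in $L^2$ for each $u$. These integrals are uniformly Lipschitz in $u$, so $\E Z_1\to0$.

\emph{Step 3: close pairs.} Let $\tau$ be the maximum, over $l\ne l'$, of the time in $[0,T]$ during which $|X^l-X^{l'}|\le2\eps$. Looking at one coordinate, we see that for a given pair this time has mean at most $C\eps$, from any starting point. By the Markov property its $p$-th moment is at most $p!(C\eps)^p$. Thus $\E\tau^{3d}\le CN^2\eps^{3d}\to0$.

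\emph{Step 4: deleting one individual.} Let $F$ be the integral in the statement, and let $F^{(k)}$ be the same integral for $\eta^{(k)}$. Suppose that at time $r$ the members of $\CC^+_k$ are more than $2\eps$ apart. Pass from $\eta_r$ to $\eta_r^{(k)}$ by changing one of them at a time. By the locality noted in Step 1, these changes do not interact, so the integrand of $F-F^{(k)}$ equals
\[
\sum_{l\in\CC^+_k}\RR_{l,E^l_r}(r)-\sum_{l\in\CC^+_k\setminus\{k\}}\RR_{l,E^{l,(k)}_r}(r).
\]
The remaining times have measure at most $|\CC^+_k|^2\tau$, and at those times both expressions are bounded by $C|\CC^+_k|$. Each of the paths $E^l$ and $E^{l,(k)}$ has at most two jumps. Consequently
\[
|F-F^{(k)}|\le C\sum_{l\in\CC^+_k}Z_l+C|\CC^+_k|^3\tau\le C|\CC^+_k|^2\sum_{l\in\CC^+_k}(Z_l+\tau).
\]
Efron--Stein, Lemma \ref{transfer}(ii) and Steps 2 and 3 give $\Var F=o(N)$.
\end{proof}

\subsection{\textit{Proof of Theorem \ref{clt}}}
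By \eqref{ito} and Proposition \ref{bg}, for $\varphi\in\mathcal T$,
\begin{equation}\label{almost}
(Y^N_t,\varphi)=(Y^N_0,\varphi)+\int_0^t\big(Y^N_r,A\varphi+\beta\ell_r[\varphi]\big)dr+M^N_t(\varphi)+o(1)\quad\text{in }L^2 .
\end{equation}
By Proposition \ref{tight} and its proof, every subsequence has a further subsequence along which $Y^N$ and all the $M^N(e_n\one_e)$ converge jointly to continuous limits $Y$ and $M$. The law of $Y_0$ is given by the classical central limit theorem. The martingales $M^N(\varphi)$ are bounded in $L^4$ on $[0,T]$, and their brackets converge to \eqref{limbr} by Theorem \ref{lln}(iii). So the $M(\varphi)$ are continuous martingales with deterministic brackets, in the filtration generated by $(Y,M)$. Hence they are jointly Gaussian and independent of $Y_0$.

The bound \eqref{class} follows from \eqref{var} and Fatou's lemma. Approximate $\ell_r[\varphi]$ in $L^2(dr\,\pi_r(dx))^3$ by finite sums $\sum_ja_j(r)\varphi_j$, with $a_j$ continuous and $\varphi_j\in\mathcal T$. For such sums the integral in \eqref{almost} passes to the limit. By \eqref{var} and \eqref{class}, the error of approximation is small in $L^2$, uniformly in $N$ and in the limit. Thus $Y$ solves \eqref{spde}.

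To prove uniqueness in law, realize two solutions on one probability space with the same $(Y_0,M)$, conditionally independent given this pair. Their difference $\tilde Y$ satisfies \eqref{class}. The operator $A$ preserves the finite-dimensional spaces of trigonometric polynomials of bounded degree, so variation of constants gives
\[
(\tilde Y_t,\varphi)=\beta\int_0^t\big(\tilde Y_r,\ell_r[\Upsilon_{t-r}\varphi]\big)dr,\qquad\varphi\in\mathcal T .
\]
Let $u(t)$ be the supremum of $\|(\tilde Y_t,\varphi)\|_{L^2}$ over $\varphi\in\mathcal T$ with $\|\varphi\|_\infty\le1$. It is bounded on $[0,T]$. Every Borel function bounded by $1$ is a limit in $L^2(\pi_r)^3$ of such test functions. Hence $u(t)\le C\int_0^tu(r)dr$, and $u=0$. So the whole sequence $Y^N$ converges, and its limit is Gaussian by Proposition \ref{tight}.

Finally, $\|m\|_{-s}\le C\|m\|$ for signed measures. By Theorem \ref{lln}(i), $\sup_{t\le T}\sqrt N\|m^N_t-\mu^\eps_t\|_{-s}\le C(N\eps^{2d})^{-1/2}$, which proves the last assertion.\qed

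\section{Central Limit Theorem: the case $\gamma=0$ and $\lambda<\infty$}
In (R4) each individual keeps the same few neighbours for all time, so the averaging used in (R3) is not available. The fluctuations still converge. We obtain their covariance as a limit, and we do not claim a closed equation for it.

\begin{thm}\label{static}
In (R4), for every $s>d/2$, $Y^N$ converges in law in $D(\R_+,\HH^{-s})$ to a continuous centred Gaussian process.
\end{thm}
\begin{proof}
By Proposition \ref{tight} and Theorem \ref{stein}, it suffices to show that $\Var(F)/N$ converges for every finite sum $F=\sum_j(\eta_{t_j},\varphi_j)$ with $\varphi_j\in\mathcal T$ and $t_j\le T$. With the notation of the proof of Theorem \ref{stein},
\[
\Var F=\sum_k\big\{\E(\E_kD_k)^2-\E(\E_{k-1}D_k)^2\big\}.
\]
The terms are bounded. It is therefore enough to prove that both expectations converge when $k=\lceil uN\rceil$, for each $u\in(0,1)$.

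Let $J$ be the set of individuals within distance $L\eps$ of $X^k$, and let $D^L_k$ be the analogue of $D_k$ for the population $J$. The proof of Lemma \ref{cluster} applies to $J$, so $\E|D^L_k|^4\le C$. The set $\mathcal D=\bigcup_{i\in\CC^+_k}\CC^-_i$ lies within distance $2\eps|\mathcal D|$ of $X^k$, since meetings have diameter at most $2\eps$. Suppose that $2|\mathcal D|\le L-2$. Then the meetings which involve a member of $\mathcal D$ are the same, with the same rankings, in $J$ and in the whole population. Together with the initial states and removal clocks in $\mathcal D$, they determine $\CC^+_k$ and the states of its members, with or without $k$. So $D^L_k=D_k$ on this event. By Lemma \ref{transfer}(i), $\PP(D_k\ne D^L_k)\le C/L$, whence $\|D_k-D_k^L\|_{L^2}\le CL^{-1/4}$. We may thus replace $D_k$ by $D^L_k$, with $L$ fixed.

We have $\E(\E_kD^L_k)^2=\E[D^L_k(\omega)D^L_k(\omega')]$, where $\omega'$ is obtained by resampling $\omega_{k+1},\dots,\omega_N$. Let $f_0$ be the density of $\nu$, and condition on $X^k=x$, a Lebesgue point of $f_0$. Consider the rescaled positions and the initial states of the individuals in the ball, in three groups: indices below $k$, indices above $k$ in $\omega$, and indices above $k$ in $\omega'$. These converge in total variation to independent Poisson processes with intensities $u\lambda f_0(x)$, $(1-u)\lambda f_0(x)$ and $(1-u)\lambda f_0(x)$. With probability tending to $1$, no index belongs to both of the last two groups. On this event, the joint law of the local epidemics given the three groups does not depend on $N$. The $\varphi_j$ are continuous, so $(D^L_k(\omega),D^L_k(\omega'))$ converges in law. The bound on fourth moments gives the convergence of the expected product.

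For $\E_{k-1}$ we resample $\omega_k$ as well. The two balls then have independent centres, and are disjoint for large $N$. The same argument applies, with two independent Poisson configurations in the limit.
\end{proof}

\section{Appendix}
For a probability measure $\pi$ on $\T^d$ put $Q\phi=K(\phi\pi)/K\pi$ and $Q^*\phi=K(\phi\pi/K\pi)$.

\begin{lem}\label{approx}
If $\pi$ has a density and $\phi$ is bounded, then $Q\phi\to\phi$ and $Q^*\phi\to\phi$ in $L^1(\pi)$ as $\eps\to0$.
\end{lem}
\begin{proof}
Let $g$ be the density, and let $\hat K$ be the kernel $K$ normalized to have integral $1$. By (H) and Lebesgue's differentiation theorem, $\hat K*g\to g$ and $\hat K*(\phi g)\to\phi g$ a.e. This proves the first statement, since $|Q\phi|\le\|\phi\|_\infty$. For the second we may assume $\phi\ge0$. The functions $\phi_\eps=\phi\min\{1,g/(\hat K*g)\}$ converge boundedly a.e.\ to $\phi\one_{\{g>0\}}$. Hence $\hat K*\phi_\eps$ is uniformly bounded and converges to this limit in $L^1(dx)$, so it converges to $\phi$ in $L^1(\pi)$. Now $Q^*\phi\ge\hat K*\phi_\eps$ and $(\pi,Q^*\phi)=(\pi,\phi)$. Therefore $Q^*\phi-\hat K*\phi_\eps\to0$ in $L^1(\pi)$.
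\end{proof}

\begin{lem}\label{conv}
Let $\vartheta\ge0$, and let $M$ be a continuous martingale with $d\langle M\rangle_t\le4\vartheta\,dt$. Then, with a universal constant $C$,
\[
\E\sup_{t\le T}\Big(\int_0^te^{-\vartheta(t-r)}dM_r\Big)^2\le C\log(2+\vartheta T).
\]
\end{lem}
\begin{proof}
We may assume $\vartheta>0$. Let $t_j=j/\vartheta$. For $t\in[t_{j-1},t_j]$, the integral is bounded in absolute value by $e\,|\int_0^te^{-\vartheta(t_j-r)}dM_r|$. The latter integral is a martingale whose bracket on $[0,t_j]$ is at most $2$. By the exponential martingale inequality and a union bound, the supremum over $[0,T]$ exceeds $ex$ with probability at most $\min\{1,2(1+\vartheta T)e^{-x^2/4}\}$. Integrating against $2x\,dx$ gives the result.
\end{proof}

\end{document}
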